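# A short proof of the rigidity of commutator subgroups of braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordek and Margalit (for $n\ge7$) and Orevkov (for $n=5,6$) proved that every non-trivial homomorphism from the commutator subgroup $B_n'$ to the braid group $B_n$ extends to an automorphism of $B_n$. We give a short proof which is the same for all $n\ge5$ and uses only standard facts about mapping class groups. We also shorten the proof of Orevkov's classification for $n=4$.

## Introduction

We write $B_n$ for the $n$-string braid group, $\sigma_1,\dots,\sigma_{n-1}$ for its Artin generators, and $B_n'$ for its commutator subgroup. The automorphism which inverts every $\sigma_i$ is denoted by $\Lambda$.

This note gives new proofs of the known classification of homomorphisms $B'_n\to B_n$. The question goes back to Lin, who showed that for $n\ge5$ and $m<n$ all homomorphisms $B_n'\to B_m$ are trivial [13, Theorem A]. Orevkov [15] found the automorphisms of $B_n'$. All homomorphisms $B_n'\to B_n$ were then described by Kordek and Margalit [12] for $n\ge7$, and by Orevkov [16] for the remaining $n$. Chen, Kordek and Margalit [4] deduced the case $n\ge7$ from their classification of homomorphisms $B_n\to B_{2n}$. For recent results on homomorphisms defined on the whole of $B_n$, see [5].

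Here is the main theorem, with Lin's result included.

**Theorem 1.1** ([12], [13], [16]). *Let $n\ge5$ and $m\le n$, and let $\varphi:B_n'\to B_m$ be a non-trivial homomorphism. Then $m=n$, and $\varphi$ is the restriction of an automorphism of $B_n$.*

**Corollary 1.2.** *For $n\ge5$, an endomorphism of $B_n'$ is either trivial or an automorphism.*

The proof occupies §2. We show that $\varphi$ induces an equivariant map $a\mapsto a'$ on arcs such that $\varphi(\sigma_a\sigma_b^{-1})=\sigma_{a'}^k\sigma_{b'}^{-k}$ for disjoint arcs $a,b$. The disjointness graph of arcs is connected, so this formula telescopes to all pairs of arcs. The required automorphism is then $\sigma_a\mapsto\sigma_{a'}^k$.

The starting point is taken from [12]: the elements $z_a$ below, the exclusion of periodic, pseudo-Anosov and reducible images, and the count of labelled curves. Passing from a homomorphism to a map of curves is N. V. Ivanov's method, used for braid groups in [1]. The simplification comes from working equivariantly with all arcs at once. We do not have to classify totally symmetric subsets of $B_n$, nor to recover the even-numbered generators from the odd-numbered ones, which is where [12] needs $n\ge7$.

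The proof in [16] uses a large part of [12], together with Lin's Theorems C and D of [13], representations of symmetric groups, the Dyer–Grossman theorem [7], two subsections of [15] and, for $n=5$, Garside theory. None of these is needed here.

For $n=4$ the answer involves the epimorphism $R:B_4\to B_3$ with $R(\sigma_1)=R(\sigma_3)=\sigma_1$ and $R(\sigma_2)=\sigma_2$.

**Theorem 1.3** ([16]). *A homomorphism $\varphi:B_4'\to B_4$ either factors through $R:B_4'\to B_3'$, or has the form $\varphi(x)=f(x\,\tau(x))$, where $f\in\operatorname{Aut}(B_4)$ and $\tau$ is a homomorphism from $B_4'$ to the center of $B_4$.*

This is proved in §3.

## 2. The case $n\ge5$

We view $B_m$ as the mapping class group of a disk with $m$ punctures, acting on the left. Curves and arcs are taken up to isotopy.

A *curve* is a simple closed curve surrounding $p$ punctures, where $1<p<m$; we also call it a *$p$-curve*. The Dehn twist about a curve $C$ is $T_C$. A *multicurve* is a set of pairwise disjoint curves.

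An *arc* is an embedded segment joining two punctures and avoiding the others. *Disjoint* arcs have no common point, not even an endpoint. We identify an arc with the 2-curve around it, so disjoint arcs are the same as distinct disjoint 2-curves. The half-twist $\sigma_a$ about an arc $a$ determines $a$, and $g\sigma_ag^{-1}=\sigma_{g(a)}$. Let $a_i$ be the arc with $\sigma_{a_i}=\sigma_i$.

We use the following standard facts; see [3], [8, Chapters 1, 9, 13] and [9].

**(F1)** The group $B_m$ is torsion-free, and $B_m'$ consists of the braids of exponent sum $0$. The full twist $\Delta_m^2$ is central and has exponent sum $m(m-1)$. For each $j$, the group $B_m$ is transitive on ordered $j$-tuples of pairwise disjoint arcs.

**(F2)** Consider a non-empty multicurve whose curves bound disjoint disks. Shrinking the disks to punctures defines a homomorphism from its stabilizer to a braid group with fewer strings. The kernel is the product of the braid groups of the disks. The image of a braid is called its *exterior braid*. For a single curve there is also the *interior braid*, obtained by erasing the strings outside the curve.

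**(F3)** Every braid $x$ has a canonical reduction system $\operatorname{crs}(x)$. It is a multicurve, and $\operatorname{crs}(gxg^{-1})=g(\operatorname{crs}(x))$. If $x$ and $y$ commute, then $\operatorname{crs}(x)\cup\operatorname{crs}(y)$ is a multicurve. For disjoint arcs, $\operatorname{crs}(\sigma_a\sigma_b^{-1})=\{a,b\}$.

**(F4)** If $\operatorname{crs}(x)$ is empty, then $x$ is periodic (has a central non-zero power) or pseudo-Anosov. A pseudo-Anosov braid preserves no curve, and its centralizer is abelian [9, Proposition 4.1]. If $\operatorname{crs}(x)=\{C\}$, then each of the exterior and interior braids of $x$ is periodic or pseudo-Anosov. If both are periodic, then $x^s=T_C^{\,p}\Delta_m^{2q}$ for some integers $s>0$, $p$, $q$.

For the moment let $n\ge4$, and let $\varphi:B_n'\to B_m$ be any homomorphism. Put $N=n(n-1)$. For arcs $a,b$ in the $n$-punctured disk, set
$$c_{ab}=\sigma_a\sigma_b^{-1},\qquad z_a=\sigma_a^N\Delta_n^{-2},\qquad \Gamma(a)=\operatorname{crs}(\varphi(z_a)).$$
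Both $c_{ab}$ and $z_a$ lie in $B_n'$. A tuple of disjoint arcs is fixed by the half-twist about any of its members, and this half-twist has exponent sum $1$. So (F1) gives:
$$B_n'\text{ is transitive on ordered $j$-tuples of pairwise disjoint arcs.}\tag{1}$$
In particular, the $c_{ab}$ with $a,b$ disjoint are all conjugate in $B_n'$ to $c=\sigma_3\sigma_1^{-1}$, and $c^{-1}$ is one of them. By (F3), $\Gamma(a)\cup\Gamma(b)$ is a multicurve when $a,b$ are disjoint, and
$$\Gamma(g(a))=\varphi(g)\big(\Gamma(a)\big)\qquad\text{for } g\in B_n'.\tag{2}$$

**Lemma 2.1.** *Suppose that $\varphi(c)\ne1$, and let $a,b$ be disjoint arcs.*

*(a) The braid $\varphi(z_a)$ is not periodic.*

*(b) Suppose that $\Gamma(a)=\{a'\}$, $\Gamma(b)=\{b'\}$, and that the exterior and interior braids of $\varphi(z_a)$ are periodic. Then $a'\ne b'$. If moreover $a'$ and $b'$ are arcs, then $\varphi(c_{ab})=\sigma_{a'}^k\sigma_{b'}^{-k}$ for some $k\neq0$.*

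*Proof.* Since $B_m$ is torsion-free, for every $s>0$ we have
$$\varphi(z_a)^s\varphi(z_b)^{-s}=\varphi(c_{ab})^{Ns}\ne1 .$$
The braids $\varphi(z_a)^s$ and $\varphi(z_b)^s$ are thus conjugate and distinct, so they are not central. This proves (a).

In (b), write $\varphi(z_a)^s=T_{a'}^{\,p}\Delta_m^{2q}$. Conjugating, we get $\varphi(z_b)^s=T_{b'}^{\,p}\Delta_m^{2q}$. Hence $\varphi(c_{ab})^{Ns}=T_{a'}^{\,p}T_{b'}^{-p}$, and so $a'\ne b'$.

Suppose that $a',b'$ are arcs. By (2), $\varphi(c_{ab})$ preserves both. Its exterior braid with respect to $\{a',b'\}$ has finite order and is therefore trivial. By (F2), $\varphi(c_{ab})=\sigma_{a'}^k\sigma_{b'}^l$. Its $Ns$-th power has exponent sum $0$, so $l=-k$. ∎

In the rest of this section $n\ge5$. This hypothesis is needed only for the next lemma, whose first part is an instance of Putman's trick [17].

**Lemma 2.2.** *(a) The graph whose vertices are the arcs, and whose edges join disjoint arcs, is connected.*

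*(b) The $c_{ab}$ with $a,b$ disjoint generate $B_n'$. If $\varphi$ is non-trivial, then $\varphi(c)\ne1$ and the image of $\varphi$ is non-abelian.*

*Proof.* (a) The arc $a_1$ is disjoint from $a_3,\dots,a_{n-1}$, and $a_2$ is disjoint from $a_4$. So all the $a_i$ lie in one component. Each $\sigma_i$ fixes $a_i$ and hence preserves this component. Since $B_n$ is transitive on arcs, there is no other component.

(b) These elements generate a subgroup of $B'_n$ which is normal in $B_n$. By (a) it contains every $\sigma_i\sigma_j^{-1}$. The quotient of $B_n$ by it is therefore cyclic, so it equals $B_n'$. Thus $\varphi(c)=1$ only if $\varphi$ is trivial. If the image is abelian, then $\varphi(c)=\varphi(c)^{-1}$, and so $\varphi(c)=1$. ∎

Now let $m\le n$ be the least number for which there is a non-trivial homomorphism $B_n'\to B_m$, and let $\varphi$ be any such homomorphism. It suffices to prove Theorem 1.1 for these $\varphi$, because its conclusion includes $m=n$.

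**Lemma 2.3.** *The image of $\varphi$ preserves no non-empty multicurve.*

*Proof.* Otherwise apply (F2) to the outermost curves of such a multicurve. By the minimality of $m$, all the exterior braids are trivial. So $\varphi$ maps into a product of braid groups, each with fewer than $m$ strings. By minimality again, $\varphi$ is trivial. ∎

**Lemma 2.4.** *For every arc $a$, the multicurve $\Gamma(a)$ consists of a single arc $a'$. If $a,b$ are disjoint, then so are $a',b'$.*

*Proof.* Suppose that $\Gamma(a)$ is empty for one arc, and hence for all. By Lemma 2.1(a), each $\varphi(z_a)$ is pseudo-Anosov, so its centralizer $Z_a$ is abelian. For disjoint $a,b$ we have $\varphi(z_b)\in Z_a$, whence $Z_a\subset Z_b$. By Lemma 2.2(a), $Z_a$ does not depend on $a$. It then contains $\varphi(c_{ab})$ for all disjoint $a,b$, contrary to Lemma 2.2(b). So $\Gamma(a)$ is non-empty.

Let $r=\lfloor n/2\rfloor\ge2$, and consider the disjoint arcs $b_i=a_{2i-1}$, $1\le i\le r$. Give each curve $C$ of the multicurve $M=\bigcup_i\Gamma(b_i)$ the *label* $\{i: C\in\Gamma(b_i)\}$. By (1), every permutation of the $b_i$ is induced by some $g\in B_n'$. By (2), $\varphi(g)$ then preserves $M$ and changes the labels by the same permutation.

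Suppose that $\Gamma(b_1)$ contains a $p$-curve. The sets of $p$-curves in $\Gamma(b_1)$ and in $\Gamma(b_2)$ are different. Indeed, otherwise (1), (2) and Lemma 2.2(a) would show that the set of $p$-curves in $\Gamma(a)$ does not depend on $a$. It would then be preserved by the image of $\varphi$, contrary to Lemma 2.3.

So the label of some $p$-curve is a non-empty proper subset of $\{1,\dots,r\}$. Such a subset has at least $r$ images under permutations. Hence $M$ contains $r$ different $p$-curves with distinct proper labels. They surround disjoint sets of punctures, so
$$rp\le m\le 2r+1,$$
and $p=2$. Thus $M$ consists of disjoint arcs, and there is room for only $r$ of these. It follows that *all curves of $M$ have proper labels, and no two have the same label.*

The braid $c_{b_1b_2}$ fixes every $b_i$. Its image therefore preserves labels, and so fixes every curve of $M$. By (1) and (2), $\varphi(c_{ab})$ fixes every curve of $\Gamma(a)$ whenever $a,b$ are disjoint. In particular, each $C\in\Gamma(b_1)$ is fixed by $\varphi(H)$, where
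$$H=\langle\sigma_1\sigma_j^{-1}: 3\le j\le n-1\rangle .$$
Like $\langle\sigma_3,\dots,\sigma_{n-1}\rangle$, the group $H$ fixes $b_1$ and realizes every permutation of $b_2,\dots,b_r$. So the label of $C$ is a proper subset which contains $1$ and is invariant under all permutations of $2,\dots,r$. It must be $\{1\}$.

Since labels are distinct, $\Gamma(b_1)$ is a single arc, and this arc is not in $\Gamma(b_2)$. The lemma follows by (1) and (2). ∎

**Lemma 2.5.** *There is an integer $k\ne0$ such that the braids $s_a=\sigma_{a'}^k$ satisfy*
$$\varphi(\sigma_b^{\varepsilon}\sigma_a^{-\varepsilon})=s_b^{\varepsilon}s_a^{-\varepsilon},\tag{3}$$
$$\big(\sigma_b^{\varepsilon}(a)\big)'=s_b^{\varepsilon}(a')\tag{4}$$
*for $\varepsilon=\pm1$ and for all arcs $a,b$, disjoint or not.*

*Proof.* First let $a,b$ be disjoint. Then $a',b'$ are disjoint, so $m\ge4$, and $b'$ is still a curve after $a'$ is shrunk to a puncture. By (2), the exterior braid of $\varphi(z_a)$ preserves this curve, so it is periodic. The interior braid has two strings and is periodic too. Now Lemma 2.1(b) gives (3). By (1) and (2), $k$ is the same for all disjoint pairs.

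For arbitrary $a,b$, multiply these identities along a path from $b$ to $a$ in the graph of Lemma 2.2(a). The intermediate factors cancel on both sides, leaving (3).

Finally, $\sigma_a$ fixes $a$ and $s_a$ fixes $a'$. So (2) with $g=\sigma_b^\varepsilon\sigma_a^{-\varepsilon}$ gives (4). ∎

The next lemma comes down to a known fact about braid relations between powers of half-twists [1, Lemma 4.9]. We include a proof, following McCarthy's argument for Dehn twists (see [8, §3.5]).

**Lemma 2.6.** *We have $k=\pm1$ and $m=n$, and there is $h\in B_n$ with $h(a_i)=a_i'$ for all $i$.*

*Proof.* Let $S$ be the double cover of the disk branched at the $m$ punctures, and let $\iota$ be its deck involution. The preimage $\hat a$ of an arc $a$ is a non-separating simple closed curve, which $\iota$ maps to itself with the orientation reversed. We use two standard facts.

- Lifting embeds $B_m$ in the mapping class group of $S$ and sends $\sigma_a$ to $T_{\hat a}$ ([2], [8, §9.4]).
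- The geometric intersection number $I$ satisfies $I(T_\beta^k(\alpha),\alpha)=|k|\,I(\alpha,\beta)^2$ ([8, Proposition 3.2]).

Give $S$ an $\iota$-invariant hyperbolic metric with geodesic boundary. The geodesic isotopic to $\hat a$ is also reversed by $\iota$, so it is the preimage of a segment joining two punctures. The half-twist about this segment has the same lift as $\sigma_a$, so the segment represents $a$. We represent all arcs in this way. The preimages of distinct arcs then intersect minimally. In particular, by Lemma 2.4, the segments $a_i'$ and $a_j'$ do not meet when $|i-j|>1$.

Put $a=a_i'$ and $b=a_{i+1}'$. Since $\sigma_i\sigma_{i+1}(a_i)=a_{i+1}$, formula (4) gives
$$\sigma_a^k\sigma_b^k(a)=b .$$
So the consecutive arcs $a,b$ are not disjoint, for otherwise the left side would be $a$. They are not equal either, because a neighbouring arc $a'_{i-1}$ or $a'_{i+2}$ is disjoint from one of them and not from the other. Hence $\nu=I(\hat a,\hat b)$ is positive, and
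$$\nu=I\big(T_{\hat a}^kT_{\hat b}^k(\hat a),\hat a\big)=I\big(T_{\hat b}^k(\hat a),\hat a\big)=|k|\,\nu^2 .$$
Thus $|k|=\nu=1$. The only common point of $\hat a$ and $\hat b$ is fixed by $\iota$, so $a\cap b$ is a single common endpoint.

Therefore $a_1'\cup\dots\cup a_{n-1}'$ is an embedded segment through $n$ punctures. So $m=n$, and some braid carries $a_1\cup\dots\cup a_{n-1}$ to this segment, arc by arc. ∎

*Proof of Theorem 1.1.* Define $f\in\operatorname{Aut}(B_n)$ by $f(x)=hxh^{-1}$ if $k=1$, and by $f(x)=h\Lambda(x)h^{-1}$ if $k=-1$. Then $f(\sigma_i)=s_{a_i}$ for all $i$. By (4),
$$s_{\sigma_i^{\varepsilon}(a)}=s_{a_i}^{\varepsilon}\,s_a\,s_{a_i}^{-\varepsilon}.$$
So the set of arcs $a$ with $f(\sigma_a)=s_a$ is invariant under $B_n$, and hence contains every arc. By (3), $f$ and $\varphi$ agree on the generators $c_{ab}$ of $B_n'$. ∎

## 3. The case $n=4$

By Gorin and Lin [10], the group $B_3'$ is free, and $K=\ker R$ is free with basis $c=\sigma_3\sigma_1^{-1}$, $w=\sigma_2c\sigma_2^{-1}$. The braid relations give
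$$\sigma_1c\sigma_1^{-1}=c,\qquad \sigma_1w\sigma_1^{-1}=c^{-1}w,\qquad \sigma_2c\sigma_2^{-1}=w,\qquad \sigma_2w\sigma_2^{-1}=wc^{-1}w.\tag{5}$$
We also use Nielsen's theorem [14, §3.5]: the map $\operatorname{Aut}(K)\to\operatorname{Aut}(K^{\mathrm{ab}})=\operatorname{GL}(2,\mathbb Z)$ is onto, and its kernel is $\operatorname{Inn}(K)$. An element of $K$ is *primitive* if it belongs to a free basis.

We shall show that a homomorphism $B_4'\to B_4$ which does not kill $K$ restricts to an automorphism of $K$. Three ideas come from [16]: the use of an element inverting $c$, the use of the centralizer of $z_{a_1}$, and the final passage from $K$ to $B_4'$. The table of centralizers used there is replaced by Lemma 2.1, and the equations in $K$ by Lemma 3.4.

The first lemma is classical (cf. [6]).

**Lemma 3.1.** *(a) Every automorphism of $K$ extends to an automorphism of $B_4$.*

*(b) Every primitive element is conjugate to $c$ in $B_4'$. Primitive elements with the same image in $K^{\mathrm{ab}}$ are conjugate in $K$.*

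*(c) A braid commuting with all of $K$ is central.*

*Proof.* (a) By (5), $\sigma_1$ and $\sigma_2\sigma_1^2$ act on $K^{\mathrm{ab}}$ by the matrices $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which generate $\operatorname{SL}(2,\mathbb Z)$. By Nielsen's theorem, every automorphism of determinant $1$ is conjugation by a braid. Also $\Lambda(c)=c^{-1}$ and $\Lambda(w)=c^{-1}wc^{-1}$, so $\Lambda$ restricts to an automorphism of determinant $-1$.

(b) A primitive element has the form $\alpha(c)$, where $\alpha\in\operatorname{Aut}(K)$ has determinant $1$. So it is conjugate to $c$ in $B_4$, and also in $B_4'$ because $\sigma_1$ commutes with $c$. For the second claim we may assume that the two elements are $c$ and $\alpha(c)$. Then $\alpha$ has the same matrix as some automorphism $c\mapsto c$, $w\mapsto c^jw$, and so differs from it by an inner automorphism.

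(c) For any arc $a$, choose a disjoint arc $b$. The given braid commutes with $c_{ab}\in K$, so it preserves $\{a,b\}$ by (F3). It cannot exchange $a$ and $b$, since $c_{ba}\neq c_{ab}$. Thus it fixes every arc and commutes with every $\sigma_i$. ∎

In the next two lemmas, $\varphi:B_4'\to B_4$ is a homomorphism with $\varphi(c)\ne1$.

**Lemma 3.2.** *The homomorphism $\varphi$ maps $K$ injectively into $K$.*

*Proof.* Put $u=\sigma_2\sigma_1^{-1}$ and $t=\sigma_1^{-1}\sigma_2$. By (5), $ucu^{-1}=w$ and $tct^{-1}=cw$. So $c$ and $w$ vanish in the abelianization of $B_4'$, that is, $K\subset B_4''$.

Let $\Delta_4=\sigma_1\sigma_2\sigma_3\sigma_1\sigma_2\sigma_1$ and $d=\Delta_4\sigma_1^{-6}$. Then $dcd^{-1}=c^{-1}$. In $B_3$ we have
$$tu^{-1}t^{-1}u=\sigma_1^{-2}\sigma_2\sigma_1^2\sigma_2\sigma_1^{-2}=\Delta_3^2\sigma_1^{-6}=R(d),$$
so $d\in KB_4''=B_4''$.

It follows that $R\varphi(c)$ and $R\varphi(d)$ lie in the free group $B_3'$. In a free group only the identity is conjugate to its inverse, so $R\varphi(c)=1$. Since $w=ucu^{-1}$, we get $\varphi(K)\subset K$.

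If $\varphi(K)$ were cyclic, its automorphism group would be abelian, and $\varphi(B_4'')$ would act trivially on it by conjugation. But $\varphi(d)$ inverts $\varphi(c)\neq1$. So $\varphi(K)$ is free of rank two. As $K$ is Hopfian, $\varphi|_K$ is injective. ∎

**Lemma 3.3.** *The braid $\varphi(c)$ is conjugate in $B_4$ to $c^k$ for some $k\ge1$.*

*Proof.* By (5), $\sigma_1$ commutes with $c$ and with $w^{-1}cw$. By Lemma 3.2, the centralizer of $x=\varphi(z_{a_1})$ therefore contains a free group $F$ of rank two. So $x$ is not pseudo-Anosov. By Lemma 2.1(a) it is not periodic either. Hence $\Gamma(a_1)$ is non-empty, and $F$ preserves it.

A multicurve in the 4-punctured disk has at most two curves. If it has two, it is a pants decomposition, and its stabilizer is virtually abelian. So $\Gamma(a_1)$ is a single curve $a_1'$, and likewise $\Gamma(a_3)=\{a_3'\}$.

The exterior and interior braids embed the stabilizer of $a_1'$ in $B_2\times B_3$, in one order or the other. The image of $F$ in $B_3$ is non-abelian, so both components of $x$ are periodic by (F4).

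By Lemma 2.1(b), $a_1'\ne a_3'$. These curves are disjoint and surround equally many punctures, so they are arcs. The same lemma now gives $\varphi(c)=\sigma_{a_3'}^k\sigma_{a_1'}^{-k}$ with $k\neq 0$, and this braid is conjugate to $c^{|k|}$. ∎

For $k=1$ the following lemma is due to Shpilrain [18] and S. V. Ivanov [11].

**Lemma 3.4.** *Let $k\ge1$, and let $\psi$ be an endomorphism of $K$ which sends every primitive element to the $k$-th power of a primitive element. Then $\psi$ is an automorphism.*

*Proof.* The images of primitive elements in $K^{\mathrm{ab}}=\mathbb Z^2$ are exactly the vectors with coprime coordinates. So the matrix of $\psi$ is $kP$, where $P$ is an integer matrix taking such vectors to such vectors. If a prime $p$ divided $\det P$, then $P$ would annihilate modulo $p$ one of the vectors $(0,1)$, $(1,j)$, which is impossible. Hence $P\in\operatorname{GL}(2,\mathbb Z)$.

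Composing $\psi$ with an automorphism, we may assume that $P$ is the identity. By Lemma 3.1(b), $\psi(x)$ is then conjugate in $K$ to $x^k$ for every primitive $x$. After a further inner automorphism,
$$\psi(c)=c^k,\qquad\psi(w)=gw^kg^{-1},$$
where the reduced word $g$ neither begins with $c^{\pm1}$ nor ends with $w^{\pm1}$.

The word $\psi(cw)=c^kgw^kg^{-1}$ is cyclically reduced and conjugate to $(cw)^k$, so it is a cyclic shift of $(cw)^k$. Comparing lengths gives $g=1$. The letters of $(cw)^k$ alternate, so $k=1$. Thus $\psi$ has become the identity. ∎

*Proof of Theorem 1.3.* If $\varphi(c)=1$, then $\varphi(w)=1$ as well, and $\varphi$ factors through $R$.

Suppose that $\varphi(c)\ne1$. Conjugation by a braid preserves primitivity in $K$. So Lemmas 3.1(b), 3.2 and 3.3 show that $\varphi|_K$ satisfies the hypothesis of Lemma 3.4, and it is an automorphism of $K$. By Lemma 3.1(a) it extends to some $f\in\operatorname{Aut}(B_4)$.

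The homomorphism $\varphi_0=f^{-1}\varphi$ is the identity on $K$. For $x\in B_4'$ and $y\in K$ we therefore have
$$\varphi_0(x)\,y\,\varphi_0(x)^{-1}=\varphi_0(xyx^{-1})=xyx^{-1}.$$
By Lemma 3.1(c), $\tau(x)=x^{-1}\varphi_0(x)$ is central. Hence $\tau$ is a homomorphism, and $\varphi(x)=f(x\,\tau(x))$. ∎
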